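\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\bm{s}}
\newcommand{\x}{\bm{x}}
\newcommand{\e}{\bm{e}}

\title{Revisiting Creator Incentives in Recommender Systems:\\
Why Do Monotone Rewards Fail and Backward Rewards Work?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The way a recommendation platform pays its creators shapes the content its users
get to see. Yao et al.\ (2023) proved two theorems about this effect: every
\emph{Merit-based Monotone Mechanism} loses a constant fraction of the optimal
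welfare in a natural family of games, while every \emph{Backward Rewarding
Mechanism} (BRM) induces a potential game, whose potential equals the welfare for
a suitable BRM. This work gives simpler, self-contained proofs of both. First, we
derive the negative result from one chain of inequalities and one comparison
profile, which also turns its asymptotic welfare bound into the sharp bound
$\frac{K}{K+1}(1+\frac1n)$ for $n$ creators and $K$ recommendation slots. Second,
we derive the positive result from a one-line identity: a BRM pays each creator
the amount by which the reward part of the potential drops when her content is
deleted.
\end{abstract}

\section{Introduction}

Recommendation platforms depend on creators, and creators respond to how they are
paid. A payment rule therefore affects which content is produced and, through it,
the welfare of the whole system. For example, suppose that about half of the users
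follow one trending topic and the others are scattered over many niches. Users
read only the first few items of a ranked list, so a few creators are enough to
serve the trend, and the others would be more useful in the niches. Yet if a small
share of the large audience pays more than all of a small one, every creator will
follow the trend.

\citet{yao2023rethinking} made this tension precise in the \emph{content creator
competition} ($C^3$) game. Their main result has two halves. The negative half
(their Theorem~1) says that the failure just described occurs under every
Merit-based Monotone Mechanism. The positive half (their Theorem~2) says that
Backward Rewarding Mechanisms (BRMs), which need not be monotone, induce potential
games, and that one of them has the social welfare as its potential. Their proof
of the first half compares the congestion on two topics case by case, and then
describes the local maximizers of the welfare. Their proof of the second follows a
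deviating creator from her old rank to her new one, and computes the resulting
changes in her reward and in the potential.

We prove both halves without these steps. The simplification has three parts:
1.~we compare every reward with that of a creator who has no competitor, which
shows at once that the trend is strictly dominant; 2.~we bound the optimal welfare
from below by one fixed profile, so that nothing has to be optimized; 3.~we delete
a creator instead of moving her, after which the difference of potentials is, term
by term, the formula that defines a BRM. Each proof takes a few lines and invokes
no earlier result. We also make explicit a condition that the original positive
result needs for its equilibrium existence claims, namely that the maximum of the
potential is attained.

\section{Related Work}

\citet{benporat2018} introduced the Shapley mediator for recommendation with
strategic providers, and proved that it induces a potential game
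\citep{monderer1996} by building an equivalent congestion game
\citep{rosenthal1973}. \citet{yao2023rethinking} extended that mediator to the
class BRM. The model, the two theorems and the potential function below are
theirs. Later studies consider other interventions, such as reweighting users
\citep{yao2024}, and other models, such as content creation with spillovers
\citep{ohayon2026}. A related inefficiency of shared rewards was found earlier by
\citet{kleinberg2011} in the allocation of scientific credit.

The closest proofs we know are those of \citet{yao2023rethinking}. For the
negative result they use the same axioms as we do, and their case analysis already
implies dominance, although they do not state it. Our changes are to remove the
cases and to bypass the welfare maximizers. For the positive result, besides their
direct computation, they interpret a BRM as a congestion game whose resources are
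pairs of a user and a score level. This suggests a second proof: rewrite the
rewards in terms of resource loads, apply Rosenthal's argument to each resource,
integrate, and convert the loads back to ranks to recognize the welfare. Our proof
works with the ranked list throughout and needs no auxiliary game.

The principle behind our second proof is classical. Paying marginal contributions
aligns individual incentives with a common objective in the mechanisms of
\citet{groves1973}, the wonderful life utility of \citet{wolpert1999}, the basic
utility systems of \citet{vetta2002} and the distributed welfare games of
\citet{marden2013}. \citet{hart1989} expressed the Shapley value as a marginal
contribution to a potential, and \citet{facchini1997} characterized potential
games as those in which each utility differs from a common function by a term that
the player cannot affect. What we add is the observation that every BRM is a
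marginal contribution rule, and that this can be read directly from its
definition.

\section{The Model of Content Creator Competition}\label{sec:model}

In this section, we recall the $C^3$ game of \citet{yao2023rethinking}. It has
three components.

\begin{enumerate}[leftmargin=15pt]
\item \textbf{Users and creators.} A user $\x\in\RR^d$ is drawn from a
distribution $\cF$. Each creator $i\in[n]=\{1,\dots,n\}$ picks content $\s_i$ from
a nonempty set $\cS_i\subset\RR^d$ at a cost $c_i(\s_i)\in\RR$, giving a profile
$\s\in\cS=\prod_i\cS_i$. Her matching score with user $\x$ is
$\sigma_i(\x)=\sigma(\s_i;\x)\in[0,1]$, a measurable function of $\x$. We write
$\bm\sigma(\x)$ for the multiset of all $n$ scores and $\sigma_{-i}(\x)$ for the
multiset of the $n-1$ scores of the other creators, and omit $\x$ when the user is
fixed.

\item \textbf{Rewards and utilities.} For each user, a mechanism $M$ pays creator
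$i$ a reward $M(\sigma_i;\sigma_{-i})\ge0$. The reward depends on scores and not
on identities, so equal scores are paid equally. The utility of creator $i$ is
\begin{equation}\label{eq:utility}
u_i(\s)=\EE_{\x\sim\cF}\big[M(\sigma_i(\x);\sigma_{-i}(\x))\big]-c_i(\s_i).
\end{equation}

\item \textbf{Social welfare.} Users give attention $r_k$ to the item at rank $k$,
where $1\ge r_1\ge\dots\ge r_n\ge0$ and $r_1>0$.\footnote{The original statements
also need $r_1>0$. Otherwise the ratio in Theorem~\ref{thm:limit} is $0/0$ and the
mechanism in the second claim of Theorem~\ref{thm:potential} is not a BRM.}
With $\sigma_{(k)}(\x)$ denoting the $k$-th largest score, the welfare is
\begin{equation}\label{eq:welfare}
W(\s)=\EE_{\x\sim\cF}\Big[\sum_{k=1}^n r_k\,\sigma_{(k)}(\x)\Big]
-\sum_{i=1}^n c_i(\s_i).
\end{equation}
\end{enumerate}

\paragraph{The design question.} A profile is a pure Nash equilibrium (PNE) if no
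creator gains by changing her content alone. A Nash equilibrium (NE) is defined in
the same way with mixed strategies allowed. The platform would like to choose $M$
so that the optimal welfare is reached at an equilibrium. The next two sections
treat a class of mechanisms that fails at this task and a class that succeeds.

\section{The Limit of Monotone Mechanisms via Strict Dominance}\label{sec:limit}

We begin with the mechanisms to which the negative result applies.

\begin{definition}[Merit-based Monotone Mechanisms]
The class $\cM^3$ consists of the mechanisms with the following properties.
\begin{itemize}[leftmargin=15pt]
\item Merit-based:
\begin{itemize}
\item (Normality) A score of $0$ is paid nothing, and $M(1;\{0,\dots,0\})>0$.
\item (Fairness) For a given user, a higher score is paid at least as much as a
lower one.
\item (Negative Externality) Raising the other creators' scores never raises a
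creator's reward.
\end{itemize}
\item Monotonicity: raising a score never lowers the total reward
$\sum_{i=1}^n M(\sigma_i;\sigma_{-i})$.
\end{itemize}
\end{definition}

These mechanisms are tested on a formal version of the example in the
introduction.

\begin{definition}[Trend v.s.\ Niche (TvN) games]
Let $\e_1,\dots,\e_n$ be the standard basis of $\RR^n$, and call $\e_1$ the trend
and the other vectors niches. In a TvN game, $\cF$ is uniform over $2n$ users, of
whom $n+1$ are located at the trend and one at each niche. Every creator chooses
from $\{\e_1,\dots,\e_n\}$ at no cost, and $\sigma(\s_i;\x)=\s_i^\top\x$. Users
look at $K\in[n]$ slots, that is, $r_k=0$ for $k>K$.
\end{definition}

The following is Theorem~1 of \citet{yao2023rethinking}, with their bound
$\frac{K}{K+1}+O(\frac1n)$ made explicit for all $n$ and $K$.

\begin{theorem}\label{thm:limit}
In every TvN game under every $M\in\cM^3$:
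\begin{enumerate}[leftmargin=15pt]
\item the trend is strictly dominant, so $\s^*=(\e_1,\dots,\e_1)$ is the only NE,
pure or mixed;
\item the welfare of $\s^*$ satisfies
\begin{equation}\label{eq:ratio}
\frac{W(\s^*)}{\max_{\s\in\cS}W(\s)}\le\frac{K}{K+1}\Big(1+\frac1n\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Appendix~\ref{app:limit} contains the proof, whose idea is as follows. Take as the
unit of money what a creator earns from a user whom she alone serves. By negative
externality, a niche pays her at most one unit. By monotonicity, the trend pays at
least $n+1$ units in total, shared equally among at most $n$ creators. So everyone
follows the trend, although all but $K$ creators could leave for separate niches
at no loss to its audience.

The bound \eqref{eq:ratio} cannot be improved for any $n$ and $K$. Indeed, let
$r_1=\dots=r_K=1$, so that $2nW(\s^*)=(n+1)K$. Any profile $\s$ with $q$ creators
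on the trend has $2nW(\s)\le(n+1)\min(q,K)+n-q\le n(K+1)$, and hence
\eqref{eq:ratio} is an equality.

\section{Welfare Maximization via Marginal Contributions}\label{sec:brm}

Theorem~\ref{thm:limit} shows that a platform aiming at optimal welfare has to
look outside $\cM^3$. \citet{yao2023rethinking} give up monotonicity and propose
the following class.

\begin{definition}[Backward Rewarding Mechanisms]
Let $f_1\ge\dots\ge f_n\ge0$ be Riemann integrable functions on $[0,1]$ with
$f_1>0$. With the creators labeled so that $\sigma_1\ge\dots\ge\sigma_n$, and with
$\sigma_{n+1}=0$, the BRM $M=M[f_1,\dots,f_n]$ pays
\begin{equation}\label{eq:brm}
M(\sigma_i;\sigma_{-i})=\sum_{k=i}^n\int_{\sigma_{k+1}}^{\sigma_k}f_k(t)\,dt .
\end{equation}
The BRM with constant functions $f_k\equiv r_k$ is denoted by $M[r_1,\dots,r_n]$.
\end{definition}

Think of $F_k(y)=\int_0^y f_k(t)\,dt$ as the value of showing an item of score $y$
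at rank $k$. The value of a multiset of $m\le n$ scores $y_1\ge\dots\ge y_m$ is
then
\begin{equation}\label{eq:phi}
\Phi(\{y_1,\dots,y_m\})=\sum_{k=1}^m F_k(y_k).
\end{equation}
For each $m$ this is a bounded continuous function of the scores, so the
expectations below exist.

To see how $\Phi$ explains Eq.\eqref{eq:brm}, consider three creators with
$\sigma_1\ge\sigma_2\ge\sigma_3$. Their list is worth
$F_1(\sigma_1)+F_2(\sigma_2)+F_3(\sigma_3)$. If the second creator leaves, the
third moves up and the list is worth $F_1(\sigma_1)+F_2(\sigma_3)$. The loss is
$\int_{\sigma_3}^{\sigma_2}f_2+\int_0^{\sigma_3}f_3$, which is the second
creator's reward. Rewards look backward because only the lower ranked items move
when a creator leaves.

\subsection{The Potential of a BRM}

A function $P:\cS\to\RR$ is a \emph{potential} of a game if every unilateral
deviation changes $P$ and the deviator's utility by the same amount
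\citep{monderer1996}. In other words, $P(\s)-u_i(\s)$ does not depend on $\s_i$,
for each $i$. We can now state Theorem~2 of \citet{yao2023rethinking}.

\begin{theorem}\label{thm:potential}
In every $C^3$ game under every BRM $M=M[f_1,\dots,f_n]$:
\begin{enumerate}[leftmargin=15pt]
\item the function
\begin{equation}\label{eq:potential}
P(\s)=\EE_{\x\sim\cF}\big[\Phi(\bm\sigma(\x))\big]-\sum_{i=1}^n c_i(\s_i)
\end{equation}
is a potential, so a PNE exists whenever $P$ attains its maximum;
\item if $M=M[r_1,\dots,r_n]$, then $P=W$, so every profile of optimal welfare is
a PNE.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:potential} contains the proof, which is the calculation for
three creators written out for general $n$. It involves a single ranking, needs no
separate treatment of ties, and uses neither the order nor the signs of the $f_k$.
It also shows that $M[r_1,\dots,r_n]$ pays each creator exactly her marginal
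contribution to the users' utility.

\subsection{Notes on the Existence of Equilibria}

The original statement asserts that a PNE exists without mentioning that the
maximum of $P$ must be attained, and obtains it from the potential as we do. Some
such condition is unavoidable. For one creator with $\cS_1=[0,1)$, score
$\sigma(s;\x)=s$, zero cost and $f_1\equiv r_1=1$, we have $u_1(s)=W(s)=s$, and
there is no PNE. In the second claim, attainment is exactly what is needed, since
a PNE of optimal welfare is itself a maximizer of $W$.

The maximum is attained when the action sets are finite. It is also attained when
they are compact, $\sigma(\cdot\,;\x)$ is continuous for each $\x$, and the costs
are lower semicontinuous. In that case the expectation in Eq.\eqref{eq:potential}
is continuous in $\s$ by bounded convergence, so $P$ is upper semicontinuous on a
compact set. These cases cover the TvN games and all the environments simulated by
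\citet{yao2023rethinking}.

\section{Conclusion}

Each of the two theorems of \citet{yao2023rethinking} has a short explanation.
First, monotone rewards fail in TvN games because the smallest possible payoff on
the trend exceeds the largest possible payoff in a niche. Second, backward rewards
induce a potential game because they are marginal contributions to the value of a
ranked list.

The second explanation applies to any bounded measurable value that a platform
assigns to a list. A question for future work is which values, beyond those of the
form \eqref{eq:phi}, give marginal contributions that are merit-based and fit
within a prescribed budget.

\appendix
\newpage
\section{Supplementary Material}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

\begin{proof}
For the first claim, let $a_k$ be the reward for a score of $1$ when exactly $k$
scores equal $1$ and the others equal $0$. By normality, $a_1>0$ and the total
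reward in this situation is $ka_k$. For all $t,k\in[n]$,
\begin{equation}\label{eq:chain}
a_t\;\le\;a_1\;\le\;k\,a_k\;<\;(n+1)\,a_k ,
\end{equation}
by negative externality, by monotonicity, and because $a_k\ge a_1/k>0$,
respectively. Whatever the others do, a creator earns $a_t/(2n)$ in a niche and
$(n+1)a_k/(2n)$ on the trend, where $t$ and $k$ count the creators on her topic,
herself included. By \eqref{eq:chain} the trend is strictly dominant. It is thus
the only best response to any pure or mixed play of the others, and $\s^*$ is the
unique NE.

For the second claim, let $R=r_1+\dots+r_K$, so that $0<R\le Kr_1$. Let $\s'$ keep
creators $1,\dots,K$ on the trend and send each creator $i>K$ to the niche $\e_i$.
Then $2nW(\s^*)=(n+1)R$ and $2nW(\s')=(n+1)R+(n-K)r_1$. Using $r_1\ge R/K$, we get
\[
\frac{\max_{\s\in\cS}W(\s)}{W(\s^*)}\;\ge\;\frac{W(\s')}{W(\s^*)}
\;\ge\;1+\frac{n-K}{(n+1)K}\;=\;\frac{n(K+1)}{(n+1)K}.
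\]
Taking reciprocals gives \eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}\label{app:potential}

\begin{proof}
For the first claim, fix a user and label the creators so that
$\sigma_1\ge\dots\ge\sigma_n$. Deleting $\sigma_i$ leaves the first $i-1$ ranks
unchanged and puts $\sigma_{k+1}$ at rank $k$ for $i\le k<n$. Since
$F_n(\sigma_{n+1})=F_n(0)=0$, Eqs.\eqref{eq:phi} and \eqref{eq:brm} give
\begin{equation}\label{eq:delete}
\Phi(\bm\sigma)-\Phi(\sigma_{-i})
=\sum_{k=i}^n\big(F_k(\sigma_k)-F_k(\sigma_{k+1})\big)
=M(\sigma_i;\sigma_{-i}).
\end{equation}
The two outer expressions do not depend on the labeling, so they agree for every
creator and every user. Taking expectations and using Eqs.\eqref{eq:utility} and
\eqref{eq:potential}, we obtain
\[
P(\s)-u_i(\s)=\EE_{\x\sim\cF}\big[\Phi(\sigma_{-i}(\x))\big]
-\sum_{j\ne i}c_j(\s_j),
\]
which does not involve $\s_i$. Hence $P$ is a potential. A profitable deviation
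would increase $P$, so every maximizer of $P$ is a PNE.

For the second claim, $f_k\equiv r_k$ gives $F_k(y)=r_ky$, and
Eq.\eqref{eq:potential} becomes Eq.\eqref{eq:welfare}.
\end{proof}

\end{document}
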